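# Labelled cospan categories and properads over an arbitrary base

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every presentably symmetric monoidal ∞-category $V$, the $V$-enriched ∞-properads are equivalent to the $V$-enriched labelled cospan categories. This was known for sets (Beardsley–Hackney) and for spaces (Barkan–Steinebrunner). The main tool is a coherence theorem for enriched ∞-props. For linear properads we show that the envelope no longer determines the labelling. In characteristic zero we identify the missing datum by a Cartier–Milnor–Moore theorem: it is a direct sum operation on algebras.

## 1. Introduction

### Known results

Steinebrunner [St] introduced labelled cospan categories and conjectured that they are the same as properads.

* Beardsley and Hackney [BH] proved that the 2-category of properads in sets is biequivalent to that of labelled cospan categories.
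* Barkan and Steinebrunner [BS1] proved the $(\infty,1)$-categorical analogue for properads in spaces, extending the theorem of Haugseng and Kock [HK] on ∞-operads. They also characterised the resulting symmetric monoidal ∞-categories intrinsically. In both settings a labelling is unique if it exists.

Properads were introduced by Vallette [Va] in chain complexes, which neither theorem covers. Chu and Hackney [CH] developed ∞-properads enriched in any presentably symmetric monoidal ∞-category. Zetto [Ze] constructed envelopes and proved a recognition theorem for enriched ∞-*operads*. He mentions that Barkan and Steinebrunner have considered a similar framework for enriched ∞-properads. I know of no envelope theorem for these in the literature.

### New results

The definitions are in §2 and §6.

**Theorem A.** *Let $V$ be any presentably symmetric monoidal ∞-category.*

1. *The envelope is an equivalence $\mathrm{Env}\colon \mathrm{Ppd}(V)\to\mathrm{LCC}(V)$ from $V$-enriched ∞-properads to $V$-labelled cospan categories.*
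2. *If $V$ is an ordinary category, the envelope is a biequivalence of 2-categories, non-invertible 2-cells included.*
3. *The functor from $\mathrm{LCC}(V)$ to symmetric monoidal $V$-categories that forgets the labelling has a right adjoint. It sends $D$ to the envelope of a properad with operations $D(d_1\otimes\dots\otimes d_m,\ d_1'\otimes\dots\otimes d_n')$.*

For $V=\mathrm{Set}$, part 2 is the main theorem of [BH]. For spaces, part 1 gives the comparison conjectured in [St] and proved in [BS1]; see Remark 5.1. New cases include modules, chain complexes, derived categories in any characteristic, and spectra. The proof uses neither of the earlier comparison theorems. It rests on the following enriched, homotopy coherent form of the string diagram theorem of Joyal and Street [JS].

**Theorem B.** *Let $W$ be presentably symmetric monoidal. Naturally in the set $S$, flagged symmetric monoidal $W$-categories whose objects form the free $E_\infty$-monoid on $S$ are equivalent to algebras in $W$ over the ordinary operad of $S$-coloured acyclic directed graphs.*

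The linear case behaves differently from sets and spaces.

**Theorem C.**

1. *Over any field there are inequivalent one-coloured linear properads whose enveloping props are isomorphic.*
2. *Work in the ordinary category of modules, or of chain complexes, over a commutative $\mathbb Q$-algebra. The envelope is an equivalence from properads to props with a conilpotent sum structure. Its inverse takes primitive operations.*

Part 2 assumes no functor to cospans and no freeness or unique factorisation of morphisms. These all follow from the sum structure.

I treat non-invertible 2-cells only for ordinary $V$, and Theorem C concerns strict properads. I do not reprove the intrinsic characterisation in [BS1].

## 2. Definitions

Write $\mathcal S$ for spaces, $\mathrm{CMon}$ for $E_\infty$-monoids in spaces, and $F$ for the free $E_\infty$-monoid functor. Put $\mathrm{Sym}^nM=(M^{\otimes n})_{h\Sigma_n}$.

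Let $\mathrm{Csp}$ be the ordinary symmetric monoidal category of finite sets and isomorphism classes of cospans. A cospan is *reduced* if its legs are jointly surjective, and *connected* if its apex is a point. Let $[n]$ be the cospan from $\emptyset$ to $\emptyset$ with $n$-element apex. Every morphism of $\mathrm{Csp}$ is uniquely $r\sqcup[n]$ with $r$ reduced.

### 2.1 Graphs and properads

Fix a set $S$ of colours. A *profile* $p=(a;b)$ is a pair of words in $S$, its inputs and outputs. A *graph* with vertex profiles $p_1,\dots,p_k$ and boundary $p$ is a colour-preserving bijection
$$\mathrm{in}(p)\sqcup\coprod_i\mathrm{out}(p_i)\ \cong\ \mathrm{out}(p)\sqcup\coprod_i\mathrm{in}(p_i)$$
that creates no directed cycle among the vertices $1,\dots,k$. The matched pairs are its *wires*.

Graphs form an ordinary coloured operad $\mathsf P_S$ under substitution. The connected nonempty graphs, including a single wire, form a suboperad $j\colon\mathsf C_S\to\mathsf P_S$. In an ordinary category, $\mathsf P_S$-algebras are props and $\mathsf C_S$-algebras are properads.

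Let $\mathrm{Ppd}^{\rm fl}(V)\to\mathrm{Set}$ be the cartesian fibration with fibres $\mathrm{Alg}_{\mathsf C_S}(V)$. A map $f\colon(S,P)\to(T,Q)$ is a *Dwyer–Kan equivalence* if:

* each $P(a;b)\to Q(fa;fb)$ is an equivalence;
* each $t\in T$ is equivalent to some $fs$ in the ∞-category with mapping spaces $\mathrm{Map}_V(1,Q(t;t'))$.

Define $\mathrm{Ppd}(V)$ by inverting these maps. This is the description of enriched ∞-properads with sets of colours from [CH, §7].

### 2.2 Enriched categories

Let $W$ be presentably symmetric monoidal. A *flagged $W$-category* with space of objects $Y$ is a $\Delta_Y^{\rm op}$-algebra in $W$, where $\Delta^{\rm op}_Y\to\Delta^{\rm op}$ is the left fibration with fibres $Y^{n+1}$. These form an ∞-category $\mathrm{Algd}(W)$. We use the following facts.

* The complete objects form a reflective subcategory $\mathrm{Cat}(W)$. The completion $L$ inverts exactly the fully faithful and essentially surjective maps. In particular, $A\to LA$ is fully faithful and $\pi_0$-surjective on objects [GH, Theorem 5.6.6].
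* $\mathrm{Algd}(W)$ is symmetric monoidal and $L$ is a symmetric monoidal localisation [Ha, §3].
* $\mathrm{Algd}(\mathcal S)$ is the ∞-category of Segal spaces [GH, §4.4], with the cartesian product.

Put $\mathrm{SM}(W)=\mathrm{CAlg}(\mathrm{Cat}(W))$ and $\mathrm{SM}^{\rm fl}(W)=\mathrm{CAlg}(\mathrm{Algd}(W))$. Let $\mathrm{SM}_Y(W)$ be the fibre of $\mathrm{ob}\colon\mathrm{SM}^{\rm fl}(W)\to\mathrm{CMon}$ over $Y$. Theorem B asserts that
$$\mathrm{SM}_{F(S)}(W)\simeq\mathrm{Alg}_{\mathsf P_S}(W).$$

### 2.3 Labelled cospan categories

A functor from an ordinary category to $\mathrm{Csp}$ grades each hom-set by cospans. We express such gradings in $V$ using families.

Let $\mathrm{Fam}(V)$ be the free completion of $V$ under set-indexed coproducts. Its objects are families $(M_i)_{i\in I}$, and $(M_i)_I\otimes(N_j)_J=(M_i\otimes N_j)_{I\times J}$. It contains $V$ as the singleton families. There are symmetric monoidal functors
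$$\mathrm{ind}\colon\mathrm{Fam}(V)\to\mathrm{Set},\qquad \mathrm{tot}\colon\mathrm{Fam}(V)\to V,$$
taking the index set and the coproduct. Both are left adjoints. The right adjoint $R$ of $\mathrm{ind}$ sends $I$ to the $I$-indexed family of terminal objects.

The functor $\mathrm{ind}$ is a presentable fibration with fibres $V^I$, and $I\mapsto V^I$ takes filtered colimits to limits. Hence $\mathrm{Fam}(V)$ is presentable [GHN, §10]. A colimit is computed by taking the colimit $I$ of the index sets, pushing forward to $V^I$, and taking the colimit there. Tensoring with a fixed family preserves each step. So $\mathrm{Fam}(V)$ is presentably symmetric monoidal.

A *cospan-graded $V$-category* is an object $C\in\mathrm{SM}(\mathrm{Fam}(V))$ with a fully faithful symmetric monoidal functor $\pi\colon\mathrm{ind}\,C\to\mathrm{Csp}$. Here change of enrichment is followed by completion. Thus each object $x$ has a finite set $\pi x$, and
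$$C(x,y)=\big(C_w(x,y)\big)_{w\in\mathrm{Csp}(\pi x,\pi y)},\qquad C_w(x,y)\in V,$$
compatibly with composition and tensor product. Call $x$ *connected* if $\pi x$ is a point. Let $C^{\rm con}\subseteq\mathrm{ob}\,C$ be the space of connected objects.

**Definition.** A *$V$-labelled cospan category* is a cospan-graded $V$-category satisfying the following axioms, for all $n\ge0$ and all reduced $r,r'$.

* **(L1)** Every object is equivalent to a finite tensor product of connected objects.
* **(L2)** Multiplication $\mathrm{Sym}^nC_{[1]}(\mathbf 1,\mathbf 1)\to C_{[n]}(\mathbf 1,\mathbf 1)$ is an equivalence.
* **(L3)** $\otimes\colon C_r(x,y)\otimes C_{[n]}(\mathbf 1,\mathbf 1)\to C_{r\sqcup[n]}(x,y)$ is an equivalence.
* **(L4)** $\otimes\colon C_r(x,y)\otimes C_{r'}(x',y')\to C_{r\sqcup r'}(x\otimes x',y\otimes y')$ is an equivalence.

They span a full subcategory
$$\mathrm{LCC}(V)\subseteq\mathrm{SM}(\mathrm{Fam}(V))\times_{\mathrm{SM}(\mathrm{Set})}\mathrm{SM}(\mathrm{Set})_{/\mathrm{Csp}}.$$
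Forgetting the labelling means applying $\mathrm{tot}$.

For $V=\mathrm{Set}$, a cospan-graded category is a symmetric monoidal category over $\mathrm{Csp}$, and $C_w(x,y)$ is the set of morphisms over $w$. Then (L1)–(L4) are Steinebrunner's four axioms, written one fibre at a time.

## 3. Coherence for enriched ∞-props

**Lemma 3.1.** *There are ∞-operads $\mathsf Q_Y$, functorial in $Y\in\mathrm{CMon}$ and independent of $W$, such that $\mathrm{ob}\colon\mathrm{SM}^{\rm fl}(W)\to\mathrm{CMon}$ is the cartesian fibration classified by $Y\mapsto\mathrm{Alg}_{\mathsf Q_Y}(W)$. Its cartesian maps are the fully faithful ones. Every colour of $\mathsf Q_Y$ is equivalent to one given by a pair $(x,y)\in Y^2$, at which an algebra $A$ takes the value $A(x,y)$.*

*Proof.* Let $\mathcal D_Y\to\Delta^{\rm op}\times\mathrm{Fin}_*$ be the left fibration with fibre $(Y^k)^{n+1}$ in bidegree $(n,k)$. Map it to $\mathrm{Fin}_*$ by $\langle n\rangle\wedge\langle k\rangle$, using the standard functor $\Delta^{\rm op}\to\mathrm{Fin}_*$. Mark the edges that lie over pairs of inert maps.

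By [Ha, §3], the tensor product on $\mathrm{Algd}(W)$ is pulled back from the cartesian product on the ∞-category of all triples $(Y,M,A\colon\Delta_Y^{\rm op}\to M^\otimes)$, with $M$ monoidal. Morphisms of triples are lax squares, and products are external products.

An object of $\mathrm{SM}_Y(W)$ is therefore a lift of $\langle k\rangle\mapsto(Y^k,W^k)$ to triples that satisfies the Segal condition. After unstraightening, a lift is a functor $\mathcal D_Y\to W^\otimes$ over $\mathrm{Fin}_*$ preserving inert maps in the $\Delta^{\rm op}$-direction. The Segal condition says that it also preserves them in the $\mathrm{Fin}_*$-direction. Likewise, a morphism $A'\to A$ over $Y'\to Y$ is a transformation from $A'$ to the restriction of $A$ along $\mathcal D_{Y'}\to\mathcal D_Y$. So we may take $\mathsf Q_Y$ to be the ∞-operad generated by the ∞-preoperad $\mathcal D_Y$ [HA, §2.1.4].

The objects of $\mathcal D_Y$ over $\langle1\rangle$ are the pairs in $Y^2$, and every object has marked edges to all its components. Hence $\mathcal D_Y\to\mathsf Q_Y$ factors through the full suboperad on these pairs. By the universal property, the inclusion of that suboperad has a section, so it is essentially surjective. ∎

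**Lemma 3.2.** *The functor $A\mapsto(LA,\ \mathrm{ob}A\to\mathrm{ob}LA)$ identifies $\mathrm{SM}^{\rm fl}(W)$ with the ∞-category of objects $C\in\mathrm{SM}(W)$ equipped with a $\pi_0$-surjective $E_\infty$-map $Y\to\mathrm{ob}\,C$.*

*Proof.* The map $A\to LA$ is cartesian. Therefore
$$\mathrm{Map}(A',A)\simeq\mathrm{Map}(LA',LA)\times_{\mathrm{Map}(\mathrm{ob}A',\,\mathrm{ob}LA)}\mathrm{Map}(\mathrm{ob}A',\mathrm{ob}A),$$
which is full faithfulness. Given $(C,Y)$, the restriction of $C$ to $Y$ maps to $C$ fully faithfully and essentially surjectively, so its completion is $C$. ∎

To compute $\mathsf Q_{F(S)}$ we use necklaces. A *necklace* is a simplicial set $N=\Delta^{n_1}\vee\dots\vee\Delta^{n_m}$, with the last vertex of each *bead* glued to the first vertex of the next. The endpoints of the beads are its *joints*, and its *spine edges* join consecutive vertices. Maps of necklaces preserve the first and last vertex.

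Let $\mathrm{Seg}$ be the reflection of simplicial spaces into Segal spaces. It preserves $0$-simplices and finite products [Re, Theorem 7.1]. We use the following formula of Barkan and Steinebrunner [BS2, Theorem A and §1.3], which builds on Dugger and Spivak [DS]:
$$(\mathrm{Seg}\,X)(a,b)\simeq\operatorname*{colim}_{N\in\mathrm{Nec}^{\rm op}}\mathrm{Map}_{a,b}(N,X).\tag{1}$$
Here $\mathrm{Map}_{a,b}$ is the space of maps with endpoints $a$ and $b$.

For a finite poset $E$, let $Z_E$ be the simplicial set whose $n$-simplices are chains $D_0\subseteq\dots\subseteq D_n$ of down-closed subsets with $D_n\setminus D_0$ an antichain.

**Lemma 3.3.** *The category of necklaces over $Z_E$ with endpoints $\emptyset$ and $E$ is weakly contractible.*

*Proof.* Let $\Pi$ be the set of strictly increasing chains of down-closed subsets from $\emptyset$ to $E$ whose successive differences are antichains. Order it by inclusion of chains.

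The image of a necklace in $Z_E$ is again a necklace. Taking the image is left adjoint to the inclusion of the poset of embedded necklaces, so it suffices to treat this poset.

An embedded necklace is determined by its chain $J$ of joints and its chain $K$ of all vertices. The pairs that occur are exactly those with $J\subseteq K$ in $\Pi$. Moreover, $(J',K')$ is contained in $(J,K)$ if and only if $J\subseteq J'\subseteq K'\subseteq K$. This is the poset of intervals of $\Pi$, whose nerve is the edgewise subdivision of the nerve of $\Pi$. It remains to show that $\Pi$ is contractible.

Consider the nonempty convex set
$$O=\{t\in\mathbb R^E: t_e<t_{e'}\text{ whenever }e<e'\}.$$
The sublevel sets of $t\in O$ form a chain $J(t)\in\Pi$. For $J\in\Pi$, the set $\{t:J(t)\supseteq J\}$ is defined by the inequalities $t_e<t_{e'}$ for $e\in D$, $e'\notin D$, $D\in J$. It is open, convex and nonempty.

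Topologise $\Pi$ by its up-closed subsets. Then $O\to\Pi$ is continuous, and the preimage of each minimal open set is contractible. By McCord's theorems [Mc, Theorems 6 and 2], such a map is a weak equivalence, and the finite space $\Pi$ is weakly equivalent to its nerve. ∎

**Proof of Theorem B.** Put $Y=F(S)$, the groupoid of finite $S$-coloured sets, and $\mathsf Q=\mathsf Q_Y$. By Lemma 3.1, every colour of $\mathsf Q$ is represented by a profile, and it suffices to show $\mathsf Q\simeq\mathsf P_S$. Since $\mathsf Q$ does not depend on $W$, we can compute its operations using algebras in spaces.

*Step 1: operations lie in a free algebra.* Fix a finite set $E$ and profiles $p_e=(a_e;b_e)$ for $e\in E$. Let $\Phi\in\mathrm{SM}_Y(\mathcal S)$ be free on one morphism $a_e\to b_e$ for each $e$. By [HA, §3.1.3],
$$\Phi(p)\simeq\coprod_k\Big(\coprod_{e_1,\dots,e_k\in E}\mathsf Q(p_{e_1},\dots,p_{e_k};p)\Big)_{h\Sigma_k}.$$

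Let $\mathcal G_E$ be the ordinary prop of isomorphism classes of graphs with vertices labelled in $E$, where a vertex labelled $e$ has profile $p_e$. Regard it as an object of $\mathrm{SM}_Y(\mathcal S)$ by restriction along $Y\to\mathcal G_E^{\simeq}$. Sending generators to corollas gives a map $\mathrm{ev}\colon\Phi\to\mathcal G_E$.

Counting labels maps $\mathcal G_E$ to the constant algebra $\mathbb N^E$. Call the part over $(1,\dots,1)$ *multilinear*. On multilinear parts, $\mathrm{ev}$ is a map
$$\mathrm{ev}\colon\mathsf Q((p_e)_{e\in E};p)\longrightarrow\mathsf P_S((p_e)_{e\in E};p).\tag{2}$$
We show that its fibres are contractible.

*Step 2: a model for the free algebra.* In simplicial $E_\infty$-monoids, form the pushout $X$ of
$$Y\longleftarrow F(E\times\partial\Delta^1)\longrightarrow F(E\times\Delta^1).$$
Here $Y$ is constant, and the left map picks out the $a_e$ and $b_e$. Since $\mathrm{Seg}$ preserves products and $0$-simplices, $\mathrm{Seg}\,X$ has the universal property of $\Phi$.

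Pushouts are computed levelwise, and finite coproducts of $E_\infty$-monoids are products. So
$$X_n\simeq Y\times F(E\times\{1,\dots,n\}).$$
The generator $(e,i)$ is the simplex carrying $e$ on its $i$-th spine edge. The first-vertex and last-vertex maps are the identity on $Y$. They send $(e,i)$ to $a_e$ and $b_e$, respectively.

*Step 3: multilinear necklaces.* Let $p=(a;b)$, and let $N$ have $m$ beads. By Step 2, the multilinear part of $\mathrm{Map}_{a,b}(N,X)$ is the groupoid of the following data:

* a function $\ell$ from $E$ to the spine edges of $N$, with $E_i\subseteq E$ the subset sent to bead $i$;
* coloured finite sets $T_1,\dots,T_m$;
* colour-preserving bijections
$$a\cong T_1\sqcup\mathrm{in}(E_1),\qquad T_i\sqcup\mathrm{out}(E_i)\cong T_{i+1}\sqcup\mathrm{in}(E_{i+1}),\qquad T_m\sqcup\mathrm{out}(E_m)\cong b.$$

An automorphism of such data is the identity on $T_1$, hence on $T_2$, and so on. Thus this groupoid is a set.

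Following the bijections produces a graph $\Gamma$, which is the image under $\mathrm{ev}$. Each wire between vertices of $\Gamma$ runs from one bead to a strictly later bead. Conversely, a pair $(\Gamma,\ell)$ with this property determines the data uniquely: $T_i$ is the set of wires that start before bead $i$ and end after it.

Fix $\Gamma$, and order $E$ by its directed paths. For a vertex $v$ of $N$, let $D_v\subseteq E$ consist of the labels on spine edges before $v$. The condition on $\ell$ says exactly that $v\mapsto D_v$ is a map $N\to Z_E$ with endpoints $\emptyset$ and $E$.

Restriction along a necklace map $\varphi\colon N'\to N$ preserves the composite $\Gamma$. It replaces $D$ by $D\circ\varphi$, because label counts add under composition. By (1), the fibre of (2) over $\Gamma$ is therefore the classifying space of the category in Lemma 3.3. So (2) is an equivalence.

*Step 4: composition.* The operation spaces of $\mathsf Q$ are now known to be discrete. Hence $\mathsf Q$ comes from an ordinary operad with the profiles as colours, and we need only check equations between operations.

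Given graphs $\Gamma_e\in\mathcal G_{E'}(p_e)$, substitution is a prop map $\mathcal G_E\to\mathcal G_{E'}$, hence a map of $\mathsf Q$-algebras. It follows that an operation $q$ acts on $(\Gamma_e)$ by substituting them into $\mathrm{ev}(q)$. Thus the bijections (2) preserve composition. They preserve units and commute with relabelling and recolouring by construction. So $\mathsf Q_{F(S)}\simeq\mathsf P_S$, naturally in $S$. ∎

## 4. The envelope for a fixed set of colours

In §§4–5, put $W=\mathrm{Fam}(V)$. Let $\mathrm{Csp}_S$ be the prop in sets with $\mathrm{Csp}_S(a;b)=\mathrm{Csp}(|a|,|b|)$, where $|a|$ is the set of positions in the word $a$. Let
$$\mathcal A_S=\mathrm{Alg}_{\mathsf P_S}(W)_{/R\,\mathrm{Csp}_S}.$$
Its objects are algebras $A$ with a map $\pi\colon\mathrm{ind}\,A\to\mathrm{Csp}_S$. Let $\mathcal L_S\subseteq\mathcal A_S$ be the full subcategory where $\pi$ is an isomorphism and (L2)–(L4) hold.

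Gluing connected cospans along a connected graph gives a connected cospan. So the connected cospans define a map of properads $*\to j^*\mathrm{Csp}_S$. Define the *connected part* by
$$\mathrm{con}\,A=j^*A\times_{j^*R\,\mathrm{Csp}_S}*.$$
The functor $\mathrm{con}\colon\mathcal A_S\to\mathrm{Alg}_{\mathsf C_S}(W)$ has a left adjoint. It sends $P$ to the operadic left Kan extension $j_!P$, with structure map adjoint to $P\to*\to j^*R\,\mathrm{Csp}_S$.

**Proposition 4.1.** *This adjunction restricts to an equivalence $\mathrm{Alg}_{\mathsf C_S}(V)\simeq\mathcal L_S$.*

*Proof.* Let $P$ take values in $V\subseteq W$, and let $p=(a;b)$. By [HA, §3.1.3], $(j_!P)(p)$ is the colimit of $\bigotimes_iP(p_i)$ over the following category $\mathcal J_p$. Its objects are the graphs with boundary $p$. A morphism $\Gamma\to\Gamma'$ presents $\Gamma$ as a substitution of connected graphs into the vertices of $\Gamma'$.

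Let $\mathcal K_p\subseteq\mathcal J_p$ be the full subcategory of disjoint unions of corollas. For $K\in\mathcal K_p$, a morphism $\Gamma\to K$ is the same as a bijection between the components of $\Gamma$ and the vertices of $K$ that respects the boundary. This has two consequences:

* $\mathcal K_p$ is equivalent to the groupoid of cospans $|a|\to U\leftarrow|b|$.
* Its inclusion has a left adjoint, which replaces each component by a corolla. So the inclusion is cofinal.

The automorphism group of $r\sqcup[n]$ is $\Sigma_n$. Hence $(j_!P)(a;b)$ is a family whose index set is identified by $\pi$ with $\mathrm{Csp}(|a|,|b|)$, and
$$(j_!P)_{r\sqcup[n]}(a;b)\simeq\bigotimes_{u}P(a_u;b_u)\ \otimes\ \mathrm{Sym}^nP(\emptyset;\emptyset).\tag{3}$$
Here $u$ runs over the apex of $r$, and $a_u,b_u$ are the subwords over $u$. This is a graded form of Vallette's formula for the free prop [Va]. For a connected cospan, (3) shows that the unit $P\to\mathrm{con}\,j_!P$ is an equivalence.

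Now let $A\in\mathcal A_S$ have $\pi$ invertible. Then $P=\mathrm{con}\,A$ takes values in $V$. The counit has components
$$\theta_{r\sqcup[n]}\colon\bigotimes_uP(a_u;b_u)\otimes\mathrm{Sym}^nP(\emptyset;\emptyset)\longrightarrow A_{r\sqcup[n]}(a;b),$$
given by tensoring and permuting inputs and outputs. We claim that they are all equivalences exactly when (L2)–(L4) hold.

Indeed, $\theta_{[n]}$ is the map in (L2). The map $\theta_{r\sqcup[n]}$ is $\theta_r\otimes\theta_{[n]}$ followed by the map in (L3). The map $\theta_{r\sqcup r'}$ is $\theta_r\otimes\theta_{r'}$ followed by the map in (L4). If all the $\theta$ are equivalences, the axioms follow by two-out-of-three.

Conversely, assume the axioms. The map $\theta_r$ is the identity for connected $r$. Every reduced cospan becomes a disjoint union of connected ones after permuting inputs and outputs. The same three identities then show that every $\theta$ is an equivalence.

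Finally, the triangle identity shows that the counit at $j_!P$ is an equivalence, so $j_!P\in\mathcal L_S$. ∎

## 5. Proof of Theorem A

### Part 1

Let $\mathrm{LCC}^{\rm fl}(V)$ be the ∞-category of triples $(C,S,\sigma)$, where $C\in\mathrm{LCC}(V)$, $S$ is a set, and $\sigma\colon S\to C^{\rm con}$ is $\pi_0$-surjective.

*Step 1: $\mathrm{LCC}^{\rm fl}(V)\simeq\mathrm{Ppd}^{\rm fl}(V)$.* By Lemma 3.2 and Theorem B, pairs $(S,A)$ with $A\in\mathrm{Alg}_{\mathsf P_S}(W)$ are equivalent to triples $(C,S,\sigma)$ in which $C\in\mathrm{SM}(W)$ and $\sigma\colon S\to\mathrm{ob}\,C$ induces a $\pi_0$-surjection from $F(S)$.

By the universal property of completion, a symmetric monoidal functor $\pi\colon\mathrm{ind}\,C\to\mathrm{Csp}$ is the same as a map $\mathrm{ind}\,A\to\mathrm{Csp}$ in $\mathrm{SM}^{\rm fl}(\mathrm{Set})$. The map $\sigma$ lands in connected objects exactly when the object map $F(S)\to\mathrm{Csp}^\simeq$ sends generators to singletons. The space of such object maps is contractible. So in this case $\pi$ is the same as a map of algebras $\mathrm{ind}\,A\to\mathrm{Csp}_S$.

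For such $\sigma$, the $\pi_0$-surjectivity of $F(S)\to\mathrm{ob}\,C$ is equivalent to (L1) together with $\pi_0$-surjectivity of $S\to C^{\rm con}$. Full faithfulness of $\pi$ and (L2)–(L4) can then be checked on words in $S$. Hence $\mathrm{LCC}^{\rm fl}(V)\to\mathrm{Set}$ is the cartesian fibration with fibres $\mathcal L_S$.

The functor $\mathrm{con}$ commutes with restriction of colours, since limits of algebras are computed objectwise. It is a fibrewise equivalence by Proposition 4.1. This proves Step 1.

Define the envelope as the composite
$$\mathrm{Env}\colon\mathrm{Ppd}^{\rm fl}(V)\simeq\mathrm{LCC}^{\rm fl}(V)\xrightarrow{\ U\ }\mathrm{LCC}(V),\qquad \mathrm{Env}\,P=L\,j_!P,$$
where $U$ forgets $S$ and $\sigma$.

*Step 2: $\mathrm{Env}$ inverts exactly the Dwyer–Kan equivalences.* A map in $\mathrm{LCC}(V)$ is invertible exactly when it is fully faithful and essentially surjective. Let $f\colon P\to Q$ be a map of properads. By (3), $\mathrm{Env}f$ is fully faithful if and only if $f$ is an equivalence on all objects of operations.

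An equivalence in $\mathrm{Env}\,Q$ lies over an isomorphism of $\mathrm{Csp}$. So an object equivalent to a connected object is connected. Also, equivalences between connected objects lie over the connected cospan, so they are exactly the invertible unary operations of $Q$. By (L1), $\mathrm{Env}f$ is therefore essentially surjective if and only if every colour of $Q$ is equivalent to one in the image of $f$.

*Step 3: $U$ is a localisation.* The argument follows the idea of Hinich's key lemma [Hi]. We use Mazel-Gee's theorem [MG]: the localisation of an ∞-category $\mathcal R$ at a wide subcategory is presented by the simplicial space
$$n\mapsto|\mathrm{Fun}(\Delta^n,\mathcal R)^{\rm we}|,$$
where the superscript restricts the morphisms to objectwise weak equivalences.

Take as weak equivalences the maps inverted by $U$. It suffices to show that
$$\mathrm{Fun}(\Delta^n,\mathrm{LCC}^{\rm fl}(V))^{\rm we}\longrightarrow\mathrm{Fun}(\Delta^n,\mathrm{LCC}(V))^\simeq$$
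has weakly contractible fibres, since its target is an ∞-groupoid.

The fibre over $C_0\to\dots\to C_n$ consists of diagrams of sets $S_0\to\dots\to S_n$ with a levelwise $\pi_0$-surjective map to $C_\bullet^{\rm con}$. It is nonempty: choose $\pi_0$-surjections $T_i\to C_i^{\rm con}$ and take the free diagram $S_i=T_0\sqcup\dots\sqcup T_i$. It also has binary coproducts, so it is weakly contractible. This proves part 1. ∎

### Part 2

Let $V$ be ordinary. We read the definitions of §2.3 in classical enriched category theory, and replace $\mathrm{Csp}$ by a permutative skeleton. A 1-morphism is a strong symmetric monoidal $W$-functor $f$ with a monoidal isomorphism $\pi'\circ\mathrm{ind}f\cong\pi$.

The 2-cells are those of [BH]. In $\mathrm{LCC}(V)$ they are the monoidal $W$-natural transformations compatible with these isomorphisms. Between properad maps $f,g\colon P\to Q$, they are the families $\gamma_s\colon1\to Q(fs;gs)$ such that
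$$g(-)\circ(\gamma_s)_{s\in a}=(\gamma_s)_{s\in b}\circ f(-)\ \colon\ P(a;b)\to Q(fa;gb)\tag{4}$$
for every profile. The envelope is the strict prop $j_!P$. The strictification arguments below follow [BH, §6].

*Objects.* Given $C$, let $S$ be its set of connected objects. By Mac Lane's coherence theorem, $A(a;b)=C(\bigotimes a,\bigotimes b)$ is a prop in $\mathcal L_S$. It is equivalent to $C$ by (L1). It is an envelope by Proposition 4.1.

*1-morphisms.* A 1-morphism $j_!P\to j_!Q$ preserves connected objects, which are the words of length one. Conjugating by its monoidal constraints gives an isomorphic strict functor. The accompanying isomorphism over $\mathrm{Csp}$ is monoidal and is the identity on singletons, so it is the identity. By Proposition 4.1, this strict functor comes from a properad map.

*2-cells.* A 2-cell $j_!f\Rightarrow j_!g$ is determined by its components at colours. These lie over the connected cospan, so they are maps $\gamma_s\colon1\to Q(fs;gs)$. Naturality in connected degrees is (4).

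Conversely, assume (4), and put $\gamma_a=\bigotimes_{s\in a}\gamma_s$. Let $w$ be a cospan with apex $U$. By (3), the map $\bigotimes_{u\in U}P(a_u;b_u)\to(j_!P)_w(a;b)$ is an epimorphism. After precomposing with it, naturality in degree $w$ becomes a tensor product of instances of (4), conjugated by symmetries. So naturality holds.

This bijection on 2-cells respects both compositions. Hence the envelope is a biequivalence. ∎

### Part 3

Write $j_!^V$ for the operadic Kan extension in $V$. Since $\mathrm{tot}$ is symmetric monoidal and preserves colimits, $\mathrm{tot}\,\mathrm{Env}P\simeq Lj_!^VP$.

Given $D\in\mathrm{SM}(V)$, choose a $\pi_0$-surjection $T\to\mathrm{ob}D$ from a set. Let $A_D$ be the restriction of $D$ to $F(T)$, a $\mathsf P_T$-algebra by Theorem B. Put $C_D=\mathrm{Env}(j^*A_D)$. The counit $j_!^Vj^*A_D\to A_D$ gives a map $\mathrm{tot}\,C_D\to D$.

The induced map $C_D^{\rm con}\to\mathrm{ob}D$ is $\pi_0$-surjective. It is an equivalence on path spaces, by the description of equivalences in Step 2 of part 1. So it is an equivalence.

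For a properad $(S,P)$, the comparison map
$$\mathrm{Map}(\mathrm{Env}P,C_D)\to\mathrm{Map}(\mathrm{tot}\,\mathrm{Env}P,D)$$
therefore lies over $(\mathrm{ob}D)^S$. Every component of this base contains a point given by some $g\colon S\to T$. By Step 1 of part 1 and Lemma 3.1, the map on fibres over $g$ is the adjunction equivalence
$$\mathrm{Map}(P,j^*g^*A_D)\simeq\mathrm{Map}(j_!^VP,g^*A_D).$$
So the comparison map is an equivalence. Every object of $\mathrm{LCC}(V)$ is an envelope, so $D\mapsto C_D$ is the required right adjoint. ∎

**Remark 5.1 (spaces).** The ∞-category $\mathrm{Fam}(\mathcal S)$ consists of maps of spaces with discrete target. So a cospan-graded $\mathcal S$-category is a symmetric monoidal ∞-category over $\mathrm{Csp}$.

The $(2,1)$-category $\mathbf{Csp}$ of cospans satisfies (L1)–(L4), and its connected part is the terminal properad. Localisations preserve terminal objects, so $\mathbf{Csp}$ is terminal in $\mathrm{LCC}(\mathcal S)$. Thus $\mathrm{LCC}(\mathcal S)$ is a full subcategory of $\mathrm{SM}(\mathcal S)_{/\mathbf{Csp}}$.

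Given $C\to\mathbf{Csp}$, let $\widehat C_w$ be the homotopy fibre of a mapping space over a cospan $w$ with components $w_u$. Then $\theta_w$ is obtained from $\prod_u\widehat C_{w_u}\to\widehat C_w$ by taking homotopy orbits under $\mathrm{Aut}(w)$. One map is an equivalence exactly when the other is. The axioms therefore say that
$$C\times C\to C\times_{\mathbf{Csp}}(\mathbf{Csp}\times\mathbf{Csp})$$
is an equivalence. This is the condition used in [St] and [BS1].

## 6. Linear properads

In this section $V$ is the ordinary category of modules or chain complexes over a commutative ring $\Bbbk$, and $j_!$ means $j_!^V$. Koszul signs are implicit.

### Proof of Theorem C(1)

Let $\Bbbk$ be a field, and let $\tau$ be the transposition. Consider the one-coloured properads with one generator of arity $(2;2)$ given by
$$P=\langle g\mid \tau g\tau=g,\ \ g^3=g^2\rangle,\qquad Q=\langle h\mid\tau h\tau=h,\ \ h^3+2h^2+h=0\rangle.$$
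Powers denote composition along both wires, so every term is connected. As $j_!$ is a left adjoint, the enveloping props have the same presentations. The substitution $h=g-\mathrm{id}\otimes\mathrm{id}$ identifies them. Call this prop $A$.

A graph of arity $(2;2)$ whose vertices all have arity $(2;2)$ is a chain of vertices and permutations. Therefore
$$A(2;2)=\Bbbk[g]/(g^3-g^2)\otimes\Bbbk[\Sigma_2].$$
By (3), $P$ and $Q$ embed in $A$. Their images in $A(2;2)$ are spanned by the connected graphs on their generators, so they are the ideals $(g)$ and $(g-1)$.

Under composition, the ideal $(g-1)$ has the identity element $1-g^2$. The ideal $(g)$ has none, since it annihilates its nonzero element $g^2-g$. Hence there is no Dwyer–Kan equivalence $P\to Q$. By Theorem A(2), $P$ and $Q$ give inequivalent labellings of $A$. ∎

### Sum structures

Fix $S$. A *port* is an input or an output with a colour. A *collection* is a functor $I\mapsto M[I]$ from finite sets of ports and their bijections to $V$. Collections have the symmetric monoidal product
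$$(M\boxtimes N)[I]=\bigoplus_{I=I_1\sqcup I_2}M[I_1]\otimes N[I_2].$$
Its unit $\mathbb I$ is $\Bbbk$, concentrated at $I=\emptyset$. A prop is a commutative $\boxtimes$-algebra under horizontal composition. Formula (3) says that $j_!P=\mathrm{Sym}_\boxtimes P$ as a commutative algebra.

If $A$ and $A'$ are props, so is $A\boxtimes A'$. It is the endomorphism prop of the objects $(s,\mathbf 1)\oplus(\mathbf 1,s)$ in the additive envelope of the linear category $A\otimes A'$.

Explicitly, choose a summand at each vertex of a graph. The graph acts by summing over all assignments of its wires to the two factors that agree with these choices. Each term is evaluated in $A$ and in $A'$ separately. This description shows that $\boxtimes$ is a symmetric monoidal structure on $S$-coloured props, with unit $\mathbb I$. It lifts the tensor product of commutative algebras and commutes with restriction of colours.

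**Definition.** A *sum structure* on a prop $A$ is a cocommutative comonoid structure
$$\Delta\colon A\to A\boxtimes A,\qquad\varepsilon\colon A\to\mathbb I$$
in props. Let $\eta$ be the unit of the commutative algebra $A$, and put $\rho=\mathrm{id}-\eta\varepsilon$. The sum structure is *conilpotent* if each scalar $x\in A[\emptyset]$ is killed by $\rho^{\otimes n}\Delta^{(n)}$ for large $n$. Here $\Delta^{(n)}$ is the coproduct with $n$ outputs. Morphisms are prop maps, possibly changing colours, that preserve $\Delta$ and $\varepsilon$.

If $X$ and $X'$ are $A$-algebras, then $X\oplus X'$ is an $A\boxtimes A$-algebra. A sum structure makes it an $A$-algebra, which explains the name. Coproducts defined by direct sums occur on rings of scalar invariants in work of Meir [Me].

### Proof of Theorem C(2)

Assume that $\Bbbk$ is a $\mathbb Q$-algebra. Taking primitives commutes with restriction of colours, so we may fix $S$.

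*Step 1: primitives form a properad.* Define $\delta\colon A\to A\boxtimes A$ by $\delta x=x\otimes1+1\otimes x$. We claim that $\delta$ is a map of underlying properads.

Evaluate a connected graph $\Gamma$ with at least one vertex on elements $\delta x_v$, and expand. Each term assigns every vertex, with all its ports, to one of the two factors. The term vanishes if adjacent vertices are assigned differently. By connectedness only the two constant assignments remain, and their sum is $\delta\,\Gamma((x_v))$. A single wire acts as $\mathrm{id}\otimes1+1\otimes\mathrm{id}=\delta(\mathrm{id})$. This proves the claim.

Given a sum structure, the equaliser $\mathrm{Prim}A$ of $\Delta$ and $\delta$ is therefore a subproperad.

*Step 2: envelopes have sum structures.* Let $P$ be a properad. The properad maps $\delta\colon P\to j_!P\boxtimes j_!P$ and $0\colon P\to\mathbb I$ extend uniquely to prop maps $\Delta$ and $\varepsilon$ on $j_!P$. The comonoid identities hold because they hold on $P$. The underlying bialgebra is $\mathrm{Sym}_\boxtimes P$ with $P$ primitive, so it is conilpotent.

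For any $A$ with a sum structure, the inclusion of primitives extends to a map $c\colon j_!\mathrm{Prim}A\to A$. It preserves $\Delta$ and $\varepsilon$, as one checks on generators. It remains to prove that $\mathrm{Prim}\,j_!P=P$, and that $c$ is invertible when $A$ is conilpotent.

*Step 3: conilpotence extends to all arities.* Let $A$ be conilpotent and $x\in A[I]$. Consider the component of $\rho^{\boxtimes n}\Delta^{(n)}x$ at $(I_1,\dots,I_n)$. By cocommutativity, we may assume that the nonempty parts are $I_1,\dots,I_m$, where $m\le|I|$.

This component is obtained from the $(I_1,\dots,I_m,\emptyset)$-component of $\Delta^{(m+1)}x$ by applying $\rho^{\otimes(n-m)}\Delta^{(n-m)}$ to the last factor. Only finitely many scalars occur in this way, independently of $n$. Hence $\rho^{\boxtimes n}\Delta^{(n)}x=0$ for large $n$.

*Step 4: the logarithm.* We use the Eulerian idempotent, as in Patras's proof of the Cartier–Milnor–Moore theorem [Pa]. Write $*$ for convolution. All convolution algebras below are commutative, and all series are finite on each element by Step 3. Put
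$$\lambda=\log_*(\mathrm{id})=\sum_{n\ge1}\frac{(-1)^{n-1}}n\rho^{*n}.$$
Then $\lambda(1)=0$, and $\lambda$ is the identity on primitives.

We have $\Delta=i_1*i_2$, where $i_1,i_2\colon A\to A\boxtimes A$ are the two algebra inclusions. Postcomposition with an algebra map preserves convolution. Taking logarithms gives $\Delta\lambda=i_1\lambda+i_2\lambda$. So $\lambda$ is a projection onto $\mathrm{Prim}A$.

Dually, the multiplication is $(\mathrm{id}\boxtimes\varepsilon)*(\varepsilon\boxtimes\mathrm{id})$, and precomposition with a coalgebra map preserves convolution. This gives
$$\lambda(xy)=\lambda(x)\varepsilon(y)+\varepsilon(x)\lambda(y).\tag{5}$$

For $A=\mathrm{Sym}_\boxtimes P$, it follows that $\lambda$ kills the unit and $\mathrm{Sym}_\boxtimes^{\ge2}P$, and fixes $P$. Hence $\mathrm{Prim}\,j_!P=P$.

For general conilpotent $A$, let $\iota\colon\mathrm{Prim}A\to\mathrm{Sym}_\boxtimes\mathrm{Prim}A$ be the inclusion, and put
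$$\psi=\exp_*(\iota\lambda)\colon A\to\mathrm{Sym}_\boxtimes\mathrm{Prim}A.$$
Exponentiating (5) shows that $\psi$ is an algebra map. It equals $\iota$ on primitives, so $\psi c=\mathrm{id}$. Since $c$ is an algebra map, $c\psi=\exp_*(\lambda)=\mathrm{id}$. Thus $c$ is an isomorphism of collections, and hence of props with sum structure. ∎

Together with Proposition 4.1, this shows that the labellings of a prop whose connected objects are its colours correspond bijectively to its conilpotent sum structures.

Neither hypothesis can be dropped, even for $S=\emptyset$. The group bialgebra $\Bbbk[\mathbb Z]$ is not generated by primitives. In characteristic $p$, the bialgebra map $t\mapsto t^p$ of $\Bbbk[t]$ does not come from a properad map.
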